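# High-power asymptotics of harmonic Bergman kernels without symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain complete asymptotic expansions, as $\alpha\to\infty$, of the harmonic Bergman kernel with weight $\rho^\alpha$, with no symmetry assumption on the domain or the weight. Away from the critical points of $\rho$, the leading coefficient is a constant multiple of the $n$-Laplacian of $\log(1/\rho)$. At critical points there is a different expansion, whose leading coefficient we compute explicitly in the plane. This answers questions of Engliš. The first expansion extends to null solutions of elliptic operators of any order.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$ be open, $n\ge2$, and let $\rho=e^{-\Phi}=e^{-2\varphi}$ be positive and continuous on $\Omega$. Let $R_\alpha$ be the reproducing kernel of the harmonic functions in $L^2(\Omega,\rho^\alpha)$, and put
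$$\mathcal R_\alpha(x)=\rho(x)^\alpha R_\alpha(x,x).$$
The symbol $\|\cdot\|$ denotes the unweighted $L^2$ norm.

### Previous results

Engliš [E2] proved that $R_\alpha(x,x)^{1/\alpha}\to1/\rho(x)$ when $\Omega$ and $\rho$ are bounded and $\Phi$ is convex. He found the leading term of $\mathcal R_\alpha$, and indicated a complete expansion, for radial weights on the ball and for weights $\rho(x_n)$ on the half-space. For the latter weights, Bradík [Br] gave complete expansions of the kernel and of the Berezin transform of functions of $x_n$. Berezin transforms of general functions were expanded for the three weights $e^{-|x|^2}$, $x_n$ and $1-|x|^2$ in [E1], [J] and [Bl]. To my knowledge, even the leading term of $\mathcal R_\alpha$ was unknown without symmetry.

Engliš asked the following questions [E2, §§5.4–5.5].

1. If $n=2$, $\rho$ is a defining function and $\Delta\Phi>0$, does $\mathcal R_\alpha/\alpha$ tend to $\Delta\Phi/2\pi$ where $\nabla\rho\ne0$, with a "Stokes phenomenon" at critical points?
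2. For which defining functions is there an expansion $\mathcal R_\alpha\sim\sum\alpha^{n-1-j}\mathcal D_j\rho$, and what is $\mathcal D_0$?
3. What happens for other differential operators?

We answer the first question completely. For the second we give an explicit sufficient condition and identify $\mathcal D_0$. For the third we treat scalar elliptic operators.

### New results

Our condition on the weight at a point $x$ is:

**(H)** The Hessian $\Phi''(x)$ has positive trace on every two-dimensional subspace containing $\nabla\Phi(x)$.

For $n=2$ this says $\Delta\Phi>0$. At a critical point it says that $\Phi''$ is *2-positive*, meaning that the sum of its two smallest eigenvalues is positive. Saddles and degenerate critical points are allowed.

Write $\Delta_n\Phi=\operatorname{div}(|\nabla\Phi|^{n-2}\nabla\Phi)$, and let $\omega_{n-1}$ be the volume of the unit ball of $\mathbb R^{n-1}$.

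**Theorem 1.** *Let $\Omega$ be bounded with smooth boundary. Let $\rho\in C^\infty(\overline\Omega)$ be a defining function, so that $\rho=0<|\nabla\rho|$ on $\partial\Omega$. Assume (H) throughout $\Omega$.*

*(a) There are nonlinear differential operators $\mathcal D_j$, depending only on $n$ and defined where $\nabla\rho\neq0$, with*
$$\mathcal D_0\rho=\frac{\omega_{n-1}}{(4\pi)^{n-1}}\,\Delta_n\Phi,\tag{1}$$
*such that for each $N$ and all $x\in\Omega$ with $\alpha|\nabla\rho(x)|^2\ge C_N$,*
$$\Big|\mathcal R_\alpha-\sum_{j<N}\alpha^{n-1-j}\mathcal D_j\rho\Big|\le C_N\,\alpha^{n-1-N}\rho^{-n}|\nabla\rho|^{n-2-2N}.\tag{2}$$

*(b) If $\nabla\rho(x_0)=0$, then locally uniformly in $Y\in\mathbb R^n$,*
$$\mathcal R_\alpha(x_0+\alpha^{-1/2}Y)\sim\alpha^{n/2}\sum_{j\ge0}\alpha^{-j/2}c_j(Y),\qquad c_j(-Y)=(-1)^jc_j(Y).$$
*Here $c_0(Y)=e^{-2q(Y)}K_q(Y,Y)>0$, where $q(Y)=\frac14\Phi''(x_0)(Y,Y)$ and $K_q$ is the harmonic Bergman kernel of $L^2(\mathbb R^n,e^{-2q})$.*

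*(c) If $n=2$, then $\mathcal R_\alpha/\alpha\to\Delta\Phi/2\pi$ at noncritical points. At a critical point where $\Phi''$ has eigenvalues $\lambda_1\le\lambda_2$, the limit is $\kappa(\tau)\Delta\Phi/2\pi$, where $\tau=(\lambda_2-\lambda_1)/(\lambda_1+\lambda_2)$ and*
$$\kappa(\tau)=\lim_{r\uparrow1}\sum_{j=0}^\infty\frac{(-r)^j}{\sqrt{1+\tau^2+\dots+\tau^{2j}}}\in[\tfrac12,1).$$

Thus in the plane the Stokes phenomenon occurs at every critical point. In any dimension, (a) and (b) together cover a full neighbourhood of a nondegenerate critical point.

For $\Phi=g(t)$ with $t=|x|^2$, the hypothesis $(tg')'>0$ of [E2] implies (H), and
$$\Delta_n\Phi=2^n(n-1)t^{n/2-1}(g')^{n-2}(tg')'.$$
So (1) recovers [E2, Theorem 2].

The expansions need only one piece of global information. For a differential operator $L$ with formal adjoint $L^*$, it is the following condition at $x_0$.

**(C)** There are a neighbourhood $U$ of $x_0$ and a number $M$ such that, for large $\alpha$,
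$$\|e^{\alpha\varphi}w\|_{L^2(U)}\le\alpha^M\|e^{\alpha\varphi}L^*w\|_{L^2(\Omega)}\qquad(w\in C_c^\infty(\Omega)).$$

**Theorem 2.** *Let $\Omega$ be arbitrary and let $\rho$ be smooth near $x_0$. Assume (H) and (C) at $x_0$, with $L=-\Delta$. If $\nabla\rho(x_0)\ne0$, then $\mathcal R_\alpha\sim\sum\alpha^{n-1-j}\mathcal D_j\rho$ uniformly near $x_0$. If $\nabla\rho(x_0)=0$, the conclusions of Theorem 1(b),(c) hold at $x_0$.*

*Condition (C) holds in each of the following cases.*

1. *$n=2$, $\Omega$ is bounded and $\Phi$ is subharmonic.*
2. *$\Phi$ is the restriction of a convex function, and one of the following holds: $\Omega$ is bounded; $\Phi-c|x|^2$ is convex for some $c>0$; or $x_0+\mathbb R\nabla\Phi(x_0)\not\subset\overline\Omega$.*
3. *$\Phi\ge\widetilde\Phi$ on $\Omega$, with equality near $x_0$, and $\widetilde\Phi$ satisfies (C) at $x_0$.*

Case 2 upgrades the coarse limit of [E2, Theorem 1] to a complete expansion wherever the weight is smooth and satisfies (H). It also contains [E2, Theorem 3], without its admissibility and boundary hypotheses.

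Now let $L$ be a scalar elliptic operator of order $m$ on $\Omega$, with smooth complex coefficients and principal symbol $\sigma$. Define $\mathcal R_\alpha$ using the solutions of $Lu=0$. With $\{f,g\}=H_fg=f_\xi\cdot g_x-f_x\cdot g_\xi$, put
$$p=p_1+ip_2=\sigma(x,\xi-i\nabla\varphi(x)),\qquad\beta=\{p_2,p_1\},\qquad\Sigma_x=\{\xi\in\mathbb R^n:p(x,\xi)=0\}.$$

**Theorem 3.** *Let $\varphi$ be smooth near $x_0$ and assume (C). Suppose that $\beta>0$ and $d_\xi p_1\wedge d_\xi p_2\ne0$ on $\Sigma_{x_0}$. Then, uniformly near $x_0$,*
$$\mathcal R_\alpha(x)\sim\sum_{j\ge0}\alpha^{n-1-j}b_j(x),\qquad b_0(x)=\frac1{(2\pi)^{n-1}}\int_{\Sigma_x}\frac{\beta\,dS}{|d_\xi p_1\wedge d_\xi p_2|}.$$
*Each $b_j(x)$ is a smooth function of finitely many derivatives at $x$ of $\varphi$ and of the coefficients of $L$.*

A source of (C) is Hörmander's Carleman estimate [H1, Theorem 8.3.1]. Let $G$ be a bounded open set, with $L$ elliptic and $\varphi$ smooth near $\overline G$. Suppose that $\nabla\varphi\ne0$ on $\overline G$ and that $\beta>0$ on $\Sigma_x$ for all $x\in\overline G$. Then, for large $\alpha$,
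$$\sum_{|\gamma|\le m}\alpha^{2(m-|\gamma|)-1}\|e^{\alpha\varphi}\partial^\gamma w\|^2\le C\|e^{\alpha\varphi}L^*w\|^2\qquad(w\in C_c^\infty(G)).\tag{3}$$

For $L=-\Delta$ we have $p=|\xi|^2-|\nabla\varphi|^2-2i\xi\cdot\nabla\varphi$, so
$$\Sigma_x=\{\xi\perp\nabla\varphi:\ |\xi|=|\nabla\varphi|\},\qquad\beta=4\varphi''(\xi,\xi)+4\varphi''(\nabla\varphi,\nabla\varphi).\tag{4}$$
Hence at noncritical points (H) is exactly Hörmander's condition.

**Corollary 4.** *In the noncritical case of Theorem 2, let $f$ be bounded, continuous, and smooth near $x_0$. The Berezin transform*
$$B_\alpha f(x)=R_\alpha(x,x)^{-1}\int_\Omega f(y)R_\alpha(x,y)^2\rho(y)^\alpha dy$$
*satisfies $B_\alpha f\sim f+\sum_{j\ge1}\alpha^{-j}\mathcal Q_jf$ near $x_0$. The $\mathcal Q_j$ are linear differential operators, and with $\nu=\nabla\Phi/|\nabla\Phi|$,*
$$\mathcal Q_1f=\frac{\operatorname{div}\big(|\nabla\Phi|^{n-2}(\nabla f+(n-2)(\partial_\nu f)\nu)\big)}{\Delta_n\Phi}.$$

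For $n\ge3$, (H) cannot be replaced by $\Delta\Phi>0$, since (1) could then be negative. I do not claim that (H) is necessary.

### Sources of the methods

Microlocal projections for symplectic characteristic sets go back to Duistermaat–Sjöstrand [DS] and Boutet de Monvel–Guillemin [BG]. The normalization of the Poisson bracket in §3 follows an idea of [DS]. We carry it to all orders and then use von Neumann's Gaussian formula for the vacuum projection [vN]. Reducing Carleman estimates to quadratic weights is an idea of Hörmander. Perturbing a Fock model, as in §4, is familiar from the holomorphic case [DLM, HKSX].

## 2. Carleman estimates

Estimate (3) excludes critical points and weights that are singular at the boundary. Both occur for every defining function.

**Lemma 5.** *Let $H$ be a 2-positive symmetric matrix. There are $\delta,C>0$ such that every real quadratic polynomial $q$ with $q''\ge H-\delta I$ satisfies*
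$$\|e^qw\|^2+\|e^q\nabla w\|^2\le C\|e^q\Delta w\|^2\qquad(w\in C_c^\infty(\mathbb R^n)).\tag{5}$$

*Proof.* After a rotation, $H>H_0=\operatorname{diag}(-\mu,\lambda,\dots,\lambda)$ for some $0<\mu<\lambda$. Put $q_0=\frac12H_0(x,x)$.

It suffices to prove (5) for $q_0$. Indeed, $H_0$ is invertible, so translation gives (5), with the same constant, for $q_0$ plus any affine function. If $q''\ge H_0$, then $e^{2(q-q_0)}$ is a Gaussian average of exponentials of affine functions, and we can average the inequality.

Define annihilation operators, with $[a_j,a_k^*]=\delta_{jk}$, by
$$\sqrt{2\mu}\,a_1=\partial_1+\mu x_1,\qquad\sqrt{2\lambda}\,a_j=\partial_j+\lambda x_j\quad(j\ge2).$$
Then $e^{q_0}\Delta e^{-q_0}=2T$, where $T=\mu a_1^2+\lambda\Gamma$ and $\Gamma=\sum_{j\ge2}(a_j^*)^2$. Let $N_1=a_1^*a_1$ and $N'=\sum_{j\ge2}a_j^*a_j$. Put $v=e^{q_0}w$, and write $\langle N\rangle$ for $\langle Nv,v\rangle$. We must show that $\langle N_1+N'+1\rangle\le C\|Tv\|^2$.

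Since $[a^2,(a^*)^2]=4a^*a+2$,
$$\|Tv\|^2\ge\langle[T^*,T]\rangle\ge4\lambda^2\langle N'\rangle-4\mu^2\langle N_1\rangle-2\mu^2\|v\|^2.$$
Let $J$ be the backward shift by two steps in the Hermite basis of the variable $x_1$. Then
$$\langle a_1^2v,Jv\rangle=\big\langle\sqrt{N_1(N_1-1)}\big\rangle\ge\langle N_1-1\rangle,\qquad|\langle\Gamma v,Jv\rangle|\le\sum_{j\ge2}\|a_j^*v\|\|a_jv\|\le\langle N'+n-1\rangle.$$
Hence $\mu\langle N_1\rangle\le\lambda\langle N'\rangle+\|Tv\|\|v\|+C\|v\|^2$. As $\lambda>\mu$, combining this with the commutator inequality gives
$$\langle N_1+N'+1\rangle\le C(\|Tv\|^2+\|v\|^2).\tag{6}$$

It remains to prove $\|v\|\le C\|Tv\|$. The harmonic oscillator has compact resolvent. So if this bound fails, (6) yields $v\in L^2$ with $\|v\|=1$ and $Tv=0$.

Let $v_{j,k}$ be the component of $v$ on which $N_1=j$ and $N'=k$, and fix a nonzero one. The equation says that $\mu a_1^2v_{j+2,k+2}=-\lambda\Gamma v_{j,k}$. Iterating $s$ times gives
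$$\lambda^{2s}\|\Gamma^sv_{j,k}\|^2=\mu^{2s}\frac{(j+2s)!}{j!}\|v_{j+2s,k+2s}\|^2\le\mu^{2s}\frac{(j+2s)!}{j!}.$$
In the Bargmann representation, $v_{j,k}$ is a polynomial, $\Gamma$ is multiplication by $z_2^2+\dots+z_n^2$, and the monomials $z^\gamma$ are orthogonal with squared norm $\gamma!$. If $cz^\gamma$ is the lexicographically leading term of $v_{j,k}$, then $cz_2^{2s}z^\gamma$ is that of $\Gamma^sv_{j,k}$. Thus $\|\Gamma^sv_{j,k}\|^2\ge|c|^2(2s)!$, and
$$|c|^2\le(\mu/\lambda)^{2s}\binom{j+2s}{j}\to0\qquad(s\to\infty).$$
This is a contradiction. ∎

**Proposition 6.** *Under the hypotheses of Theorem 1, for large $\alpha$ and $w\in C_c^\infty(\Omega)$,*
$$\int\big(\alpha^2\rho^{-4}|w|^2+\alpha\rho^{-2}|\nabla w|^2\big)\rho^{-\alpha}\le C\int|\Delta w|^2\rho^{-\alpha}.\tag{7}$$
*In particular, (C) holds at every point.*

*Proof.* It suffices to treat real $w$ supported in a small interior ball or in a thin collar $\{\rho<\delta\}$. Indeed, a fixed finite partition of unity produces commutators of size $O(|w|+|\nabla w|)$, which the left side absorbs for large $\alpha$. Near a noncritical point, use (3) and (4).

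*Near a critical point.* Let $q_y$ be the second-order Taylor polynomial of $\varphi$ at $y$. Lemma 5, rescaled by $\sqrt\alpha$, gives uniformly for $y$ near the critical point
$$\alpha^2\|e^{\alpha q_y}w\|^2+\alpha\|e^{\alpha q_y}\nabla w\|^2\le C\|e^{\alpha q_y}\Delta w\|^2.$$
On $B(y,\alpha^{-1/3})$ the function $\alpha(\varphi-q_y)$ is bounded, so (7) holds for $w$ supported in such a ball. Take a partition of unity at scale $\alpha^{-1/3}$ with bounded overlap. The squared commutators sum to $O(\alpha^{4/3}|w|^2+\alpha^{2/3}|\nabla w|^2)$, which is again absorbed.

*In the collar.* Put $v=e^{\alpha\varphi}w$, $\mathsf S=\Delta+\alpha^2|\nabla\varphi|^2$ and $\mathsf A=\alpha(2\nabla\varphi\cdot\nabla+\Delta\varphi)$. Then $e^{\alpha\varphi}\Delta w=(\mathsf S-\mathsf A)v$, and integration by parts gives
$$\|e^{\alpha\varphi}\Delta w\|^2=\|\mathsf Sv\|^2+\|\mathsf Av\|^2+\int\Big(4\alpha\varphi''(\nabla v,\nabla v)+4\alpha^3\varphi''(\nabla\varphi,\nabla\varphi)v^2-\alpha(\Delta^2\varphi)v^2\Big).\tag{8}$$
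Since $2\varphi''=\rho^{-2}\nabla\rho\otimes\nabla\rho-\rho^{-1}\rho''$, near the boundary we have
$$\varphi''\ge-C\rho^{-1}I,\quad\varphi''(\nabla\varphi,\nabla\varphi)\ge c\rho^{-4},\quad|\Delta^2\varphi|\le C\rho^{-4},\quad|\nabla\varphi|\le C\rho^{-1}.$$

Let $I_0=\int\rho^{-4}v^2$ and $I_1=\int\rho^{-2}|\nabla v|^2$. The right side of (8) is at least
$$\|\mathsf Sv\|^2+(c\alpha^3-C\alpha)I_0-C\delta\alpha I_1.$$
Pairing $\mathsf Sv$ with $\rho^{-2}v$ gives
$$I_1\le\|\mathsf Sv\|I_0^{1/2}+C\alpha^2I_0+C(I_0I_1)^{1/2},$$
so $I_1\le C(\alpha^2I_0+\alpha^{-2}\|\mathsf Sv\|^2)$. These constants do not depend on small $\delta$. For small $\delta$ and large $\alpha$ we conclude that $\alpha^3I_0+\alpha I_1\le C\|e^{\alpha\varphi}\Delta w\|^2$. This implies (7), because $e^{\alpha\varphi}\nabla w=\nabla v-\alpha v\nabla\varphi$. ∎

### The criteria for (C) in Theorem 2

Case 3 is immediate.

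In case 1, integration by parts gives Hörmander's inequality
$$\int|\partial w|^2e^\psi\ge\int\psi_{z\bar z}|w|^2e^\psi$$
for smooth $\psi$, and likewise with $\bar\partial$ in place of $\partial$. Apply both with $\psi=\alpha\Phi+|z|^2$, mollifying $\Phi$ near $\operatorname{supp}w$. We get $16\int|w|^2e^\psi\le\int|\Delta w|^2e^\psi$. This gives (C), since $\Omega$ is bounded.

In case 2, let $\ell_y\le\varphi$ be the tangent affine function at $y\in U$, with $U$ a small ball. We claim that, uniformly in $y$,
$$\|e^{\alpha\ell_y}w\|_{L^2(U)}\le C\|e^{\alpha\varphi}\Delta w\|.\tag{9}$$
In the first two alternatives, $\alpha\varphi\ge\alpha\ell_y+|x-y|^2-C$ on $\Omega$ for large $\alpha$. So (9) follows from Lemma 5 with $q=\alpha\ell_y+|x-y|^2$.

In the third alternative, put $v=e^{\alpha\ell_y}w$. Identity (8) for the weight $\ell_y$ gives $2\alpha\|\nabla\varphi(y)\cdot\nabla v\|\le\|e^{\alpha\varphi}\Delta w\|$. Every line through $U$ in the direction $\nabla\varphi(y)$ leaves $\Omega$ within a bounded distance. Integrating along these lines proves (9).

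Finally, $\alpha(\varphi-\ell_y)\le C$ on $B(y,\alpha^{-1/2})$. Cover $U$ by $O(\alpha^{n/2})$ such balls and sum (9). ∎

## 3. Proof of Theorem 3

Shrink $U$ so that $\varphi$ is smooth there. Put $h=1/\alpha$ and $P=h^me^{-\varphi/h}Le^{\varphi/h}$ on $U$. The semiclassical principal symbol of $P$ is $p$.

Let $\Pi$ be the orthogonal projection of $L^2(\mathbb R^n)$ onto
$$\{e^{-\varphi/h}u:\ u\in L^2(\Omega,\rho^\alpha),\ Lu=0\},$$
with functions extended by zero. Then $\mathcal R_\alpha(x)=\Pi(x,x)$.

The orthogonal complement of this space in $L^2(\Omega)$ is the closure of $\{e^{\varphi/h}L^*w:w\in C_c^\infty(\Omega)\}$. For $v\in C_c^\infty(U)$ we have $\langle v,e^{\varphi/h}L^*w\rangle=h^{-m}\langle Pv,e^{\varphi/h}w\rangle$. So (C) implies
$$\|v-\Pi v\|\le h^{-M-m}\|Pv\|\qquad(v\in C_c^\infty(U)).\tag{10}$$

We use the standard semiclassical Weyl calculus, the small-time WKB parametrix and Egorov's theorem [Z, Chapters 4, 10, 11]. A *classical* symbol has an expansion in nonnegative integer powers of $h$. The sign $\equiv$ means equality up to $O(h^\infty)$ in operator norm.

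The set $K=\{x_0\}\times\Sigma_{x_0}$ is compact by ellipticity. All its neighbourhoods below are relatively compact in $T^*U$, and so small that $\beta>0$ and $d_\xi p_1\wedge d_\xi p_2\neq0$ on their closures.

### Step 1. A transport equation

Let $V=\beta^{-1}(p_1H_{p_2}-p_2H_{p_1})$, so that $Vp=p$. We show that on a fixed neighbourhood $W$ of $K$, the equation $(V+2)u=f$ has a smooth solution for every smooth $f$.

Let $\Theta_t$ be the flow of $-V$. Near $K$ we have $|V|\le C_0|p|$ and $p\circ\Theta_t=e^{-t}p$. So the function $\operatorname{dist}(\cdot,K)+C_0|p|$ is nonincreasing along the flow. Let $W$ be a small open sublevel set of this function. Each orbit in $W$ stays in a compact subset of $W$ and converges at rate $e^{-t}$ to a zero of $p$.

At a zero of $p$, the differential
$$dV=\beta^{-1}(H_{p_2}\otimes dp_1-H_{p_1}\otimes dp_2)$$
is a projection. Along an orbit, $dV$ is therefore a fixed projection plus $O(e^{-t})$. By Gronwall's inequality, the forward propagator of the variational equation is bounded, locally uniformly in the initial point. The higher derivatives of $\Theta_t$ solve the same linear equation, with sources that are polynomial in lower derivatives. By induction they grow at most polynomially in $t$. Hence
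$$u=\int_0^\infty e^{-2t}f\circ\Theta_t\,dt$$
is smooth and solves $(V+2)u=f$. It is real if $f$ is real, and positive if $f$ is positive.

### Step 2. Normalizing the commutator

Fix a real $\chi_1\in C_c^\infty(U)$ equal to $1$ near $x_0$ and near the projection of $\overline W$. We seek an operator $E$ with real Weyl symbol $\sum h^ke_k$ such that, for $Z=EP\chi_1$, the full symbol of $[Z,Z^*]/2h$ is $1$ on $W$.

This full symbol is real. Its principal part is
$$\{e_0p_2,e_0p_1\}=\tfrac12\beta\,(V+2)(e_0^2).$$
For $k\ge1$, its coefficient of $h^k$ is $\beta(V+2)(e_0e_k)$ plus a real function determined by $e_0,\dots,e_{k-1}$. Step 1 solves these equations successively. We obtain $e_0>0$, with
$$e_0^2=1/\beta\quad\text{on }\{p=0\}.\tag{11}$$

Choose a neighbourhood $W'\Subset W$ of $K$. Multiply the $e_k$ by a cutoff in $C_c^\infty(W)$ equal to $1$ on $W'$, and take a Borel sum. After an $O(h^\infty)$ change, $Z=A+iB$, where $A$ and $B$ are self-adjoint with compactly supported classical symbols. Their principal symbols satisfy $a+ib=e_0p$ on $W'$, and
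$$[A,B]=ih(I+R),$$
where the symbol of $R$ is $O(h^\infty)$ on $W'$.

### Step 3. An approximate projection

Let $Q$ have a real symbol $\vartheta\in C_c^\infty(W')$ equal to $1$ near $K$. For $\zeta=s+it$ put
$$X=\frac ih(sA+tB),\qquad\mathcal U(\zeta)=e^X,\qquad g(\zeta)=e^{-|\zeta|^2/4h},$$
and define the self-adjoint operator
$$S=\frac1{2\pi h}\int\chi(\zeta)g(\zeta)\,\mathcal U(\zeta)\,ds\,dt.$$
Here $\chi$ is a real radial cutoff equal to $1$ near $0$. Its support is so small that the Hamiltonian flows of $sa+tb$, for $\zeta\in\operatorname{supp}\chi$ and times in $[-1,1]$, keep $\operatorname{supp}\vartheta$ inside a compact set $\Lambda\subset W'$.

We have $[X,Z]=-i\zeta(I+R)$. The function $r\mapsto e^{(1-r)X}Ze^{rX}$ runs from $\mathcal UZ$ to $Z\mathcal U$ on $[0,1]$, and its derivative is
$$i\zeta\,\mathcal U+i\zeta\,e^{(1-r)X}Re^{rX}.$$
By Egorov's theorem, the last term becomes $O(h^\infty)$ when multiplied by $Q$ on either side. Modulo terms with this property, Duhamel's formula gives
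$$\partial_{\bar\zeta}\mathcal U=\frac i{2h}\int_0^1e^{(1-r)X}Ze^{rX}dr=\frac i{2h}Z\mathcal U+\frac\zeta{4h}\mathcal U=\frac i{2h}\mathcal UZ-\frac\zeta{4h}\mathcal U.$$
In the same sense,
$$\partial_{\bar\zeta}(g\,\mathcal U)=\frac i{2h}gZ\mathcal U=\frac i{2h}g\,\mathcal UZ-\frac\zeta{2h}g\,\mathcal U.$$

Integrate the first expression against $\chi$. Insert the second into the Cauchy–Pompeiu formula $F(0)=-\pi^{-1}\int\zeta^{-1}\partial_{\bar\zeta}F\,ds\,dt$, with $F=\chi g\,\mathcal U$. Terms containing derivatives of $\chi$ are exponentially small. We obtain
$$ZSQ\equiv0,\qquad Q\equiv QS+QGZ,\tag{12}$$
where $G=-\frac i{2\pi h}\int\zeta^{-1}\chi g\,\mathcal U\,ds\,dt$ has norm $O(h^{-1})$.

### Step 4. Comparison with $\Pi$

Choose a real cutoff $\chi_0$ equal to $1$ near $x_0$. Take its support so small that $\chi_1=1$ near it and $\vartheta=1$ near all zeros of $p$ above it.

Since $P\Pi=0$ on $U$, the elliptic parametrix gives $\chi_0(I-Q)\Pi\equiv0$. Also $Z\Pi\equiv E[P,\chi_1]\Pi\equiv0$, by disjointness of supports. Thus (12) gives $\chi_0\Pi\equiv\chi_0QS\Pi$. Taking adjoints,
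$$\Pi\chi_0\equiv\Pi SQ\chi_0.$$

Let $Q_1$ have a symbol in $C_c^\infty(W')$ equal to $1$ near $\Lambda$. Let $E'$ be a compactly microlocalized inverse of $E$ near $\Lambda$. The symbol of $P\chi_1Q_1-E'Z$ is $O(h^\infty)$ near $\Lambda$. So Egorov's theorem and (12) give
$$\chi_1Q_1SQ\equiv SQ,\qquad P\chi_1Q_1SQ\equiv E'ZSQ\equiv0.$$
The range of $\chi_1Q_1$ lies in $C_c^\infty(U)$, so (10) shows that $\Pi SQ\equiv SQ$. Therefore
$$\Pi\chi_0\equiv SQ\chi_0.\tag{13}$$

### Step 5. The diagonal

If $\operatorname{supp}\chi$ is small enough, the WKB parametrix gives, modulo $O(h^\infty)$, the kernel
$$(\mathcal U(\zeta)Q)(x,y)=(2\pi h)^{-n}\int e^{i(\psi(\zeta,x,\eta)-y\cdot\eta)/h}c(\zeta,x,\eta;h)\,d\eta.$$
The phase $\psi$ is real and smooth, and the eikonal equation gives
$$\psi=x\cdot\eta+sa(x,\eta)+tb(x,\eta)+O(|\zeta|^2).$$
The amplitude $c$ is classical, smooth in $\zeta$, and supported in $W'$. At $\zeta=0$ its leading term is $\vartheta$.

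Integrating in $\zeta$ gives a kernel for $SQ$ whose first derivatives are polynomially bounded in $1/h$. The same is true of $\Pi(x,y)$ near $(x_0,x_0)$, by interior elliptic estimates on balls of radius $h$. Test (13) against normalized bumps of radius $h^N$, with $N$ arbitrarily large. This shows that the two kernels differ pointwise by $O(h^\infty)$ near $(x_0,x_0)$. Hence
$$\Pi(x,x)=(2\pi h)^{-n-1}\int e^{i\Psi/h}\chi c\,ds\,dt\,d\eta+O(h^\infty),\qquad\Psi=\psi-x\cdot\eta+\tfrac i4|\zeta|^2.$$

Where $p\neq0$ the phase is nonstationary in $\zeta$. Near $p=0$, use a partition of unity and coordinates $(a,b,\theta)$ in place of $\eta$, with $\theta\in\mathbb R^{n-2}$.

As a function of $(s,t,a,b)$, the phase satisfies $\operatorname{Im}\Psi\ge0$ and $|d\Psi|\ge C^{-1}|(s,t,a,b)|$. Indeed, the imaginary part of $d\Psi$ controls $\zeta$, and $\partial_{s,t}\Psi=(a,b)+O(|\zeta|)$. At the origin, $\Psi$ and $d\Psi$ vanish, and the Hessian has the block form
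$$\begin{pmatrix}*&I\\ I&0\end{pmatrix}.$$
Its determinant is $1$, also when the upper left block is deformed to zero.

Stationary phase for phases with nonnegative imaginary part [H2, Theorem 7.7.5] therefore applies, uniformly in $(x,\theta)$. It gives $(2\pi h)^2$ times a classical expansion whose first term is the amplitude at the origin. Integrating in $\theta$ proves the expansion, with
$$b_0=(2\pi)^{1-n}\int_{\Sigma_x}\frac{dS}{|d_\xi a\wedge d_\xi b|}.$$
By (11), this is the stated formula.

### Step 6. Locality

At a zero of $p$, the field $V$ vanishes and its linear part is a projection. So $V$ acts on $k$-jets there with eigenvalues in $\{0,\dots,k\}$, and $V+2$ is invertible on $k$-jets. Consequently each jet of each $e_j$ on $\Sigma_x$ depends smoothly on a finite jet of the data at $x$.

The eikonal and transport equations give the same property for the jets of $\psi$ and $c$ at $\zeta=0$. Each stationary phase coefficient involves only finitely many of these jets. This completes the proof. ∎

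**Remark 7 (uniformity).** Let $\varphi^\gamma$ be weights on a fixed ball $U$ centred at $x_0$, depending smoothly on a parameter $\gamma$ in a compact set. Suppose each satisfies the two conditions on $\Sigma_{x_0}$. All the constructions above can be made smooth in $\gamma$, locally in $\gamma$. Global information enters only through (10), and only at the value of $\alpha$ under consideration. The remainder estimates are therefore uniform over all triples $(\Omega,\varphi,\alpha)$ for which $\varphi|_U$ is some $\varphi^\gamma$ and the inequality in (C) holds with a fixed $M$.

**The Laplacian.** Let $r=|\nabla\varphi|>0$ and $\nu=\nabla\varphi/r$. On $\Sigma_x$ the vectors $\nabla_\xi p_1$ and $\nabla_\xi p_2$ are orthogonal and have length $2r$. So Theorem 3 applies under (H) and (C), and we define $\mathcal D_j\rho=b_j$. By (4),
$$b_0=\frac{r^{n-2}}{(2\pi)^{n-1}}\int_{e\perp\nu,\ |e|=1}(\varphi_{\nu\nu}+\varphi_{ee})\,de=\frac{\omega_{n-1}}{(2\pi)^{n-1}}r^{n-2}\big(\Delta\varphi+(n-2)\varphi_{\nu\nu}\big).$$
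The last expression is $\omega_{n-1}(2\pi)^{1-n}\Delta_n\varphi$, which equals (1). This proves the noncritical part of Theorem 2.

## 4. Critical points

Assume (H) and (C) at a critical point $x_0$. Normalize so that $x_0=0$ and $\varphi(0)=0$. Put
$$\varepsilon=\alpha^{-1/2},\qquad\varphi_\varepsilon(X)=\varepsilon^{-2}\varphi(\varepsilon X),\qquad q(X)=\tfrac12\varphi''(0)(X,X).$$
Let $K_\varepsilon$ be the harmonic kernel of $L^2(\Omega/\varepsilon,e^{-2\varphi_\varepsilon})$, and let $\|\cdot\|_\varepsilon$ be the norm of this space. Then
$$\mathcal R_\alpha(\varepsilon Y)=\varepsilon^{-n}e^{-2\varphi_\varepsilon(Y)}K_\varepsilon(Y,Y).\tag{14}$$
In this section we may work with real functions.

Let $\mathcal V$ be the completion of $C_c^\infty(\mathbb R^n)$ in the norm $\|w\|_{\mathcal V}=\|e^q\Delta w\|$. Inequality (5) extends to $\mathcal V$. By Weyl's lemma, each $f\in L^2(e^{-2q})$ has a unique orthogonal decomposition
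$$f=k+e^{2q}\Delta w,\qquad\Delta k=0,\quad w\in\mathcal V.\tag{15}$$

**Lemma 8.** *If $e^{\delta|X|-q}f\in L^2$ for some $\delta>0$, then for some $\delta'>0$,*
$$e^{\delta'|X|+q}(|w|+|\nabla w|)\in L^2,\qquad|k|+|\nabla k|\le Ce^{q-\delta'|X|}.$$

*Proof.* We use Agmon's method, and may assume that $\delta$ is small. Let $\langle X\rangle=(1+|X|^2)^{1/2}$ and
$$g=\exp\frac{\delta\langle X\rangle}{1+\langle X\rangle/t},\qquad t\ge1.$$
By (5), multiplication by $g^{\pm1}$ preserves $\mathcal V$, and uniformly in $t$,
$$\big\|e^q\big(g^{\mp1}\Delta(g^{\pm1}v)-\Delta v\big)\big\|\le C\delta\|v\|_{\mathcal V}.$$
Take $v=gw$. Orthogonality in (15) gives
$$(1-C\delta)\|v\|_{\mathcal V}^2\le\int e^{2q}\Delta(g^{-1}v)\,\Delta(gv)=\int f\,\Delta(gv)\le C\|ge^{-q}f\|\,\|v\|_{\mathcal V}.$$
So $ge^q(|w|+|\nabla w|+|\Delta w|)$ and $ge^{-q}k$ are bounded in $L^2$, uniformly in $t$. Let $t\to\infty$. The pointwise bounds follow from interior estimates on the balls $B(X,\langle X\rangle^{-1})$, on which $q$ has bounded oscillation. ∎

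Let $\chi$ be a cutoff at scale $\varepsilon^{-1/3}$, equal to $1$ for $|X|\le\varepsilon^{-1/3}$ and supported in $|X|\le2\varepsilon^{-1/3}$. On its support $\varphi_\varepsilon-q$ is bounded, and Taylor's formula in $\varepsilon$ gives
$$e^{-2\varphi_\varepsilon}=e^{-2q}\Big(\sum_{j<N}\varepsilon^jm_j+O(\varepsilon^N\langle X\rangle^{3N})\Big).\tag{16}$$
Here $m_0=1$, and $m_j$ is a polynomial of parity $(-1)^j$.

Let $\eta_Y$ be the translate to $Y$ of a fixed radial bump of integral $1$. Define recursively
$$f_0=e^{2q}\eta_Y,\qquad f_j=-\sum_{i=1}^jm_ik_{j-i}\quad(j\ge1),$$
where $f_j=k_j+e^{2q}\Delta w_j$ is the decomposition (15). By the mean value property, $k_0=K_q(\cdot,Y)$. Lemma 8 applies at every stage, uniformly for bounded $Y$.

Put $k=\sum_{j<N}\varepsilon^jk_j$ and $w=\sum_{j<N}\varepsilon^jw_j$. By (16) and the recursion,
$$e^{-2\varphi_\varepsilon}k=\eta_Y-\Delta w+r\quad\text{on }\operatorname{supp}\chi,\qquad\|\chi e^qr\|=O(\varepsilon^N).$$

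Let $u$ be harmonic on $\Omega/\varepsilon$. Since $\int u\,\Delta(\chi w)=0$, Lemma 8 gives
$$\int u\chi\,\Delta w=-\int u\,[\Delta,\chi]w=O(\varepsilon^\infty)\|u\|_\varepsilon.$$
Hence
$$\int u\,\chi k\,e^{-2\varphi_\varepsilon}=u(Y)+O(\varepsilon^N)\|u\|_\varepsilon.$$
Thus the harmonic projection of $\chi k$ is within $O(\varepsilon^N)$ of $K_\varepsilon(\cdot,Y)$.

On the other hand, $\Delta(\chi k)=[\Delta,\chi]k$ has $\|\cdot\|_\varepsilon$-norm $O(\varepsilon^\infty)$. By (10), which used only (C), $\chi k$ is within $O(\varepsilon^\infty)$ of its harmonic projection. Therefore $\|K_\varepsilon(\cdot,Y)-\chi k\|_\varepsilon=O(\varepsilon^N)$. The mean value property on $B(Y,1)$ now gives
$$K_\varepsilon(Y,Y)=\sum_{j<N}\varepsilon^jk_j(Y)+O(\varepsilon^N).$$
Together with (14) and (16), this is the expansion in Theorem 1(b). The parity statement holds because (15) commutes with $X\mapsto-X$.

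It remains to see that $c_0>0$. Diagonalize $q''$, with eigenvalues $\mu_1\le\dots\le\mu_n$, and choose $s$ with $-\mu_1<s<\mu_2$. The harmonic function $e^{-s(X_1+iX_2)^2/2}$ belongs to $L^2(e^{-2q})$ and has no zeros. ∎

## 5. The Stokes factor in the plane

Let $n=2$. After a rotation and the substitution $z=\frac12\sqrt{\Delta\Phi(x_0)}\,X$, we have $2q=|z|^2-\tau\operatorname{Re}z^2$. Put
$$d\mu=\pi^{-1}e^{-|z|^2+\tau\operatorname{Re}z^2}dA,$$
and let $k$ be the harmonic reproducing element at $0$ in $L^2(\mu)$. Then $c_0(0)=k(0)\Delta\Phi(x_0)/4\pi$. We must show that $k(0)=2\kappa(\tau)$.

Let $F$ be the space of entire functions in $L^2(\mu)$. It is the standard Fock space multiplied by $u_0(z)=e^{-\tau z^2/2}$. Its kernel is $u_0(\zeta)e^{\zeta\bar z}\overline{u_0(z)}$, so $u_0$ is its reproducing element at $0$ and has norm $1$.

We first show that $k=\operatorname{Re}f$ for some $f\in F$. By symmetry, $k(\bar z)=k(z)$. Hence $k=\operatorname{Re}f$ for an entire function $f$ that is real on the real axis. Integrate $f'$ vertically from that axis and use Lemma 8. For some $\delta>0$ this gives
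$$|f(x+iy)|\le Ce^{(1-\tau)x^2/2-\delta|x|}\Big(1+\int_0^{|y|}e^{(1+\tau)t^2/2-\delta t}dt\Big)\le Ce^{q-\delta(|x|+|y|)}.$$
So $f\in F$.

Give $F$ the real inner product $(\cdot,\cdot)=\operatorname{Re}\langle\cdot,\cdot\rangle_\mu$. Let $Tg$ be the projection of $\bar g$ onto $F$. Then $T$ is a real-linear self-adjoint contraction. The projection of $k$ onto $F$ is $u_0$, so
$$(I+T)f=2u_0,\qquad k(0)=(f,u_0).$$
In particular, $u_0\perp\ker(I+T)$. The spectral theorem now gives
$$k(0)=2\lim_{r\uparrow1}\big((I+rT)^{-1}u_0,u_0\big)=2\lim_{r\uparrow1}\sum_{j\ge0}(-r)^j\operatorname{Re}(T^ju_0)(0).\tag{17}$$

For real $a$ with $|a|<1$, put $u_a=e^{az^2/2}u_0$. A Gaussian integral gives
$$Tu_a(\zeta)=\frac{u_0(\zeta)}\pi\int e^{\zeta\bar z+(a-\tau)\bar z^2/2+\tau z^2/2-|z|^2}dA=\frac{u_{a'}(\zeta)}{\sqrt{1+\tau^2-\tau a}},\qquad a'=\frac\tau{1+\tau^2-\tau a}.$$

Let $s_{-1}=0$, $s_j=1+\tau^2+\dots+\tau^{2j}$ and $a_j=\tau s_{j-1}/s_j$. The arithmetic–geometric mean inequality gives $0\le a_j<1$. Also $1+\tau^2-\tau a_j=s_{j+1}/s_j$. By induction,
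$$T^ju_0=s_j^{-1/2}u_{a_j}.$$
Thus (17) reads $k(0)=2\kappa(\tau)$.

Since $\|T\|\le1$, (17) gives $\kappa\ge\frac12$. Clearly $\kappa(0)=\frac12$. For $\tau>0$, the alternating series bound gives
$$\kappa(\tau)\le1-s_1^{-1/2}+s_2^{-1/2}<1.$$
This completes the proof of Theorem 2. By Proposition 6, it also proves Theorem 1(b),(c). ∎

## 6. The uniform remainder

On compact subsets of $\Omega$ without critical points, (2) follows from Theorem 2 and Proposition 6. In the two remaining regions we rescale and use Remark 7. The resulting coefficients agree with $\mathcal D_j\rho$, by uniqueness of asymptotic expansions.

*Near the boundary.* For $y$ in a collar, put $x=y+\rho(y)X$ and
$$\rho_y(X)=\frac{\rho(x)}{\rho(y)}=1+\int_0^1X\cdot\nabla\rho\big(y+t\rho(y)X\big)\,dt.$$
On a small fixed ball in $X$, this family is bounded below and is smooth up to $y\in\partial\Omega$. For $y\in\partial\Omega$, the function $-\log\rho_y$ has gradient $-\nabla\rho(y)$ and Hessian $\nabla\rho(y)\otimes\nabla\rho(y)$ at $X=0$. So the whole compact family is noncritical and satisfies (H) at $X=0$.

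The factor $\rho^{-4}$ in (7) compensates for $\Delta_x=\rho(y)^{-2}\Delta_X$. Hence (C) holds uniformly for the rescaled problems. Their density at $X=0$ is $\rho(y)^n\mathcal R_\alpha(y)$. The remainder for $\mathcal R_\alpha(y)$ is therefore $O(\alpha^{n-1-N}\rho(y)^{-n})$, which is (2).

*Near the critical set.* Choose a small compact neighbourhood of this set on which $\Phi''$ is 2-positive. For a noncritical $y$ in it, put $r=|\nabla\Phi(y)|$ and $\nu=\nabla\Phi(y)/r$. Then
$$\alpha\big(\Phi(y+rX)-\Phi(y)\big)=\alpha r^2\Big(\nu\cdot X+\int_0^1(1-t)\,\Phi''(y+trX)(X,X)\,dt\Big).$$
Regard $(y,\nu,r)$ as independent parameters, allowing $r=0$. The weights in parentheses form a compact smooth family. At $X=0$ they have unit gradient and satisfy (H).

By (7), condition (C) holds uniformly, with large parameter $\alpha r^2$. The rescaled density at $X=0$ is $r^n\mathcal R_\alpha(y)$. So for large $\alpha r^2$ the remainder for $\mathcal R_\alpha(y)$ is
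$$O\big(r^{-n}(\alpha r^2)^{n-1-N}\big).$$
Since $r$ is comparable to $|\nabla\rho(y)|$, this is (2). Theorem 1 is proved. ∎

## 7. Proof of Corollary 4

We may take $f$ real. Let $R^s_\alpha$ and $\mathcal R_\alpha^s$ correspond to the weight $\rho e^{-sf}$, with $|s|\le1/\alpha$. Condition (C) holds uniformly for these weights, so Remark 7 applies.

Let $T_s$ be the compression of multiplication by $e^{-\alpha sf}$ to the original harmonic Bergman space, and let $R_x=R_\alpha(\cdot,x)$. Then $R_\alpha^s(x,x)=\langle T_s^{-1}R_x,R_x\rangle$. The Neumann series gives
$$\log\mathcal R^s_\alpha(x)-\log\mathcal R_\alpha(x)=\alpha s\,(B_\alpha f-f)(x)+O(\alpha^2s^2).$$

Take $s=\alpha^{-N-1}$. Expand both densities with relative error $O(\alpha^{-2N})$, which is possible because $\mathcal D_0\rho>0$ by (H). Dividing by $\alpha s$ gives
$$B_\alpha f-f=\frac1\alpha\,\partial_s\Big|_{s=0}\log\sum_{j<2N}\alpha^{-j}\mathcal D_j(\rho e^{-sf})+O(\alpha^{-N}).$$
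Each $\mathcal D_j$ is a smooth function of a finite jet, so the coefficients on the right are linear differential operators applied to $f$. The first is $\partial_s|_{s=0}\log\Delta_n(\Phi+sf)$, which is the stated $\mathcal Q_1f$. ∎
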